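# A Short Proof of the Contraction Theorem for MIMO Iterative Waterfilling

Claude

*Autonomous unpublished manuscript*

***Abstract*—This paper revisits the game in which each link of a vector Gaussian interference channel maximizes its own information rate. Scutari, Palomar, and Barbarossa gave a condition, valid for direct channels of any shape and rank, under which the multiuser waterfilling mapping is a contraction, the Nash equilibrium is unique, and totally asynchronous iterative waterfilling converges. Their proof treats fat, tall, and rank deficient channels by three different arguments, one of which requires a mean-value theorem for complex matrix-valued functions.**

**We prove the same results, with the same constants, from two one-line matrix identities. The proof uses no differentiation and does not distinguish between channel shapes or ranks. We also sharpen the explicit sufficient condition for tall and rank deficient channels by a factor of up to four.**

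## I. INTRODUCTION

When several multiple-input multiple-output (MIMO) links share a band without coordination, each can treat the others as noise and waterfill over the channel that it sees. The stationary states of this procedure are the Nash equilibria of a non-cooperative game. The basic questions are when the Nash equilibrium (NE) is unique and when the iterative waterfilling algorithm (IWFA) reaches it.

The game was introduced for frequency-selective channels by Yu, Ginis, and Cioffi [2], and Luo and Pang [3] analyzed it as a complementarity problem. Scutari, Palomar, and Barbarossa treated square nonsingular MIMO channels in [4] and arbitrary channels in [1]. They gave a further account in [5], again starting from the interpretation of waterfilling as a projection. Variational inequality methods for more general MIMO games were developed in [6], and the projection and rank reduction of [1] were applied to energy-efficiency games in [7].

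The main result of [1] is a contraction theorem for the waterfilling mapping [1, Ths. 5 and 7], from which uniqueness and convergence follow [1, Ths. 9 and 12]. Its proof first writes waterfilling as a projection, with an auxiliary penalty on the null space of the channel. It then splits into cases:

- Full row-rank channels are handled by a reverse order law for pseudoinverses.
- Full column-rank channels, for which that law fails, are handled by complex matrix differentials, a Kronecker-product Jacobian, and a matrix mean-value theorem.
- Rank deficient channels are handled by passing to a smaller game and applying eigenvalue interlacing.

The goal of this paper is to replace these arguments with a single short one. The reverse order law is needed only to compute the *difference* of two inverse equivalent channels, and this difference factors exactly for every channel matrix (Lemma 2). Together with a direct proof that waterfilling is non-expansive (Lemma 1), the factorization gives the contraction theorem in one chain of inequalities. We are not aware of an earlier proof along these lines. No result of [1] is used. Apart from elementary matrix analysis, we need only the single-user waterfilling formula and, for the existence of a NE, Brouwer's theorem.

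The paper is organized as follows. Section II formulates the game, and Section III proves the contraction theorem. Sections IV and V deduce the results on equilibria and on asynchronous algorithms, and Section VI concludes.

We write $(\cdot)^H$ for the conjugate transpose, $(\cdot)^\sharp$ for the Moore-Penrose pseudoinverse, and $\mathcal R(\cdot)$, $\mathcal N(\cdot)$, $\rho(\cdot)$ for range, null space, and spectral radius. The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$. The symbol $\succeq$ is the semidefinite order, while $\le$ and $(x)^+\triangleq\max(x,0)$ act entrywise. Numbered references to [1] follow its arXiv version.

## II. THE WATERFILLING GAME

The players are the links $q\in\Omega\triangleq\{1,\dots,Q\}$. The channel from transmitter $r$ to receiver $q$ is $\mathbf H_{rq}\in\mathbb C^{n_{R_q}\times n_{T_r}}$, and the noise at receiver $q$ has covariance $\mathbf R_{n_q}\succ\mathbf 0$. Player $q$ has power $P_q>0$ and chooses a covariance matrix in

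$$\mathscr Q_q\triangleq\{\mathbf Q\in\mathbb C^{n_{T_q}\times n_{T_q}}:\ \mathbf Q\succeq\mathbf 0,\ \operatorname{Tr}\mathbf Q=P_q\}.$$

Let $\mathscr Q\triangleq\prod_q\mathscr Q_q$, and let $\mathbf Q_{-q}\in\mathscr Q_{-q}$ collect the strategies of the players other than $q$. Receiver $q$ sees the interference-plus-noise covariance

$$\mathbf R_{-q}=\mathbf R_{-q}(\mathbf Q_{-q})\triangleq\mathbf R_{n_q}+\sum_{r\ne q}\mathbf H_{rq}\mathbf Q_r\mathbf H_{rq}^H\succ\mathbf 0. \tag{1}$$

In the game $\mathscr G$, player $q$ maximizes $\log\det(\mathbf I+\mathbf H_{qq}^H\mathbf R_{-q}^{-1}\mathbf H_{qq}\mathbf Q_q)$ over $\mathscr Q_q$. A NE is a profile at which every player is maximizing.

The only assumption on the channels is $\mathbf H_{qq}\neq\mathbf 0$. It is implicit in [1], since otherwise no water level exists and all strategies of player $q$ are optimal.

Write $\mathbf H_{qq}^H\mathbf R_{-q}^{-1}\mathbf H_{qq}=\mathbf U\mathbf D\mathbf U^H$, where $\mathbf U$ has orthonormal columns and $\mathbf D\succ\mathbf 0$ is diagonal. The unique best response of player $q$ is the classical waterfilling solution [8]

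$$\mathbf{WF}_q(\mathbf Q_{-q})\triangleq\mathbf U(\mu\mathbf I-\mathbf D^{-1})^+\mathbf U^H, \tag{2}$$

with $\mu$ chosen so that the trace is $P_q$. (Uniqueness holds at any rank: the payoff is a strictly concave, strictly increasing function of $\mathbf X=\mathbf U^H\mathbf Q_q\mathbf U$, so the optimal $\mathbf X$ is unique and has trace $P_q$, which forces $\mathbf Q_q=\mathbf U\mathbf X\mathbf U^H$.) The equilibria are therefore the fixed points of $\mathbf{WF}\triangleq(\mathbf{WF}_q)_{q\in\Omega}:\mathscr Q\to\mathscr Q$.

## III. PROPERTIES OF THE WATERFILLING MAPPING

### A. Two identities for a single link

Fix $q$ and set $\mathbf H=\mathbf H_{qq}$. Let $\boldsymbol\Pi\triangleq\mathbf H^\sharp\mathbf H$ be the orthogonal projection onto $\mathcal N(\mathbf H)^\perp$. Call $\mathbf F\succeq\mathbf 0$ a *floor* if $\mathcal R(\mathbf F)=\mathcal R(\boldsymbol\Pi)$. A floor can be written as $\mathbf F=\mathbf U\boldsymbol\Lambda\mathbf U^H$, with $\boldsymbol\Lambda\succ\mathbf 0$ diagonal and $\mathbf U\mathbf U^H=\boldsymbol\Pi$. Waterfilling over it gives

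$$\mathbf W(\mathbf F)\triangleq\mathbf U(\mu\mathbf I-\boldsymbol\Lambda)^+\mathbf U^H,\qquad \operatorname{Tr}\mathbf W(\mathbf F)=P_q .$$

For $\mathbf R\succ\mathbf 0$, define

$$\mathbf F(\mathbf R)\triangleq(\mathbf H^H\mathbf R^{-1}\mathbf H)^\sharp,\qquad \mathbf G(\mathbf R)\triangleq\mathbf F(\mathbf R)\,\mathbf H^H\mathbf R^{-1}. \tag{3}$$

Since $\mathcal N(\mathbf H^H\mathbf R^{-1}\mathbf H)=\mathcal N(\mathbf H)$, the matrix $\mathbf F(\mathbf R)$ is a floor, and (2) reads $\mathbf{WF}_q(\mathbf Q_{-q})=\mathbf W(\mathbf F(\mathbf R_{-q}))$. Omitting the argument $\mathbf R$, we also have from (3)

$$\mathbf G\mathbf H=\boldsymbol\Pi,\qquad \mathbf G\mathbf R=\mathbf F\mathbf H^H. \tag{4}$$

*Lemma 1 (Waterfilling is non-expansive):* For any two floors,

$$\|\mathbf W(\mathbf F_1)-\mathbf W(\mathbf F_2)\|_F\le\|\mathbf F_1-\mathbf F_2\|_F .$$

*Proof:* Put $\mathbf W_i=\mathbf W(\mathbf F_i)$ and $\mathbf Z_i=\mathbf U_i(\boldsymbol\Lambda_i-\mu_i\mathbf I)^+\mathbf U_i^H$. Then

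$$\mathbf F_i=\mu_i\boldsymbol\Pi-\mathbf W_i+\mathbf Z_i,\qquad \mathbf W_i\mathbf Z_i=\mathbf 0,\qquad \operatorname{Tr}(\mathbf W_i\boldsymbol\Pi)=P_q .$$

Hence the water levels cancel from the following inner product:

$$\operatorname{Tr}\big[(\mathbf W_1-\mathbf W_2)(\mathbf F_2-\mathbf F_1)\big]=\|\mathbf W_1-\mathbf W_2\|_F^2+\operatorname{Tr}(\mathbf W_1\mathbf Z_2)+\operatorname{Tr}(\mathbf W_2\mathbf Z_1).$$

The last two terms are nonnegative because $\mathbf W_i,\mathbf Z_i\succeq\mathbf 0$. Apply the Cauchy-Schwarz inequality to the left-hand side. ∎

*Lemma 2 (The change of the floor factors):* For $\mathbf R_1,\mathbf R_2\succ\mathbf 0$, put $\mathbf F_i=\mathbf F(\mathbf R_i)$ and $\mathbf G_i=\mathbf G(\mathbf R_i)$. Then

$$\mathbf F_1-\mathbf F_2=\mathbf G_1(\mathbf R_1-\mathbf R_2)\mathbf G_2^H. \tag{5}$$

*Proof:* By (4),

$$\mathbf G_1\mathbf R_1\mathbf G_2^H-\mathbf G_1\mathbf R_2\mathbf G_2^H=\mathbf F_1(\mathbf G_2\mathbf H)^H-(\mathbf G_1\mathbf H)\mathbf F_2=\mathbf F_1\boldsymbol\Pi-\boldsymbol\Pi\mathbf F_2=\mathbf F_1-\mathbf F_2.\quad∎$$

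*Remark 1 - Related works:* The idea of passing from the best response to the floor by non-expansiveness is due to [4], [1]. Our proof of Lemma 1 is the usual monotonicity argument for complementarity conditions (compare [3] and [7, Prop. 2]), carried out directly on $\mathcal R(\boldsymbol\Pi)$.

Identity (5) is of a classical type. When $\mathbf H$ has full column rank, $\mathbf G$ is the Gauss-Markov estimator and $\mathbf F$ is its error covariance. In that case (5) is one block of $\mathbf A^{-1}-\mathbf B^{-1}=\mathbf A^{-1}(\mathbf B-\mathbf A)\mathbf B^{-1}$, applied to the bordered matrices of linear estimation [9]. The difference of two Riccati updates factors similarly (see, e.g., [10]). The Jacobian in [1, Lemma 17] is the infinitesimal form of (5). Our contribution is to use the exact form, which holds at every rank.

### B. Contraction for arbitrary channel matrices

We first recall the constants of [1]. The subspace $\mathcal N(\mathbf H_{qq}^H\mathbf R_{-q}^{-1})$ is the orthogonal complement of $\mathcal R(\mathbf H_{qq})$ for the inner product $\mathbf x^H\mathbf R_{-q}^{-1}\mathbf y$. Let $\mathbf E_q(\mathbf Q_{-q})$ be the projection onto $\mathcal R(\mathbf H_{qq})$ along this complement. It depends continuously on $\mathbf Q_{-q}$. Define $Q\times Q$ matrices with zero diagonal by

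$$[\widetilde{\mathbf S}]_{qr}\triangleq\max_{\mathbf Q_{-q}\in\mathscr Q_{-q}}\big\|\mathbf H_{qq}^\sharp\,\mathbf E_q(\mathbf Q_{-q})\,\mathbf H_{rq}\big\|_2^2,\qquad [\mathbf S]_{qr}\triangleq\big\|\mathbf H_{qq}^\sharp\mathbf H_{rq}\big\|_2^2,\qquad r\ne q. \tag{6}$$

If $\mathbf H_{qq}$ has full row rank, then $\mathbf E_q=\mathbf I$, and row $q$ of $\widetilde{\mathbf S}$ equals row $q$ of $\mathbf S$. Otherwise it is row $q$ of the matrix $\mathbf S(\mathscr P^\star)$ of [1, Th. 7]. Thus $\widetilde{\mathbf S}$ is the matrix defined in [1, eq. (74)]. (Here we follow [1, eq. (64)]. In [1, eq. (49)] the inverse on $\mathbf R_{-q}$ is missing, and Appendix B shows that it is needed.)

For a weight vector $\mathbf w$ with positive entries, let

$$\|\mathbf Q\|^{\mathbf w}\triangleq\max_q\frac{\|\mathbf Q_q\|_F}{w_q},\qquad \|\widetilde{\mathbf S}\|_\infty^{\mathbf w}\triangleq\max_q\frac1{w_q}\sum_r[\widetilde{\mathbf S}]_{qr}w_r .$$

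The next statement contains both Theorem 5 and Theorem 7 of [1].

*Theorem 3 (Contraction):* For direct channels of any shape and rank, all $\mathbf Q^{(1)},\mathbf Q^{(2)}\in\mathscr Q$, and all $q\in\Omega$,

$$\big\|\mathbf{WF}_q(\mathbf Q_{-q}^{(1)})-\mathbf{WF}_q(\mathbf Q_{-q}^{(2)})\big\|_F\le\sum_{r\ne q}[\widetilde{\mathbf S}]_{qr}\big\|\mathbf Q_r^{(1)}-\mathbf Q_r^{(2)}\big\|_F. \tag{7}$$

Consequently, for every positive $\mathbf w$,

$$\big\|\mathbf{WF}(\mathbf Q^{(1)})-\mathbf{WF}(\mathbf Q^{(2)})\big\|^{\mathbf w}\le\|\widetilde{\mathbf S}\|_\infty^{\mathbf w}\,\big\|\mathbf Q^{(1)}-\mathbf Q^{(2)}\big\|^{\mathbf w}, \tag{8}$$

and $\mathbf{WF}$ is a block-contraction whenever $\|\widetilde{\mathbf S}\|_\infty^{\mathbf w}<1$.

*Proof:* First note that

$$\mathbf G(\mathbf R_{-q})=\mathbf H_{qq}^\sharp\mathbf E_q(\mathbf Q_{-q}). \tag{9}$$

Indeed, both sides vanish on $\mathcal N(\mathbf H_{qq}^H\mathbf R_{-q}^{-1})$, and they agree on $\mathcal R(\mathbf H_{qq})$ by (4).

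Now take $\mathbf R_i=\mathbf R_{-q}(\mathbf Q_{-q}^{(i)})$ and $\boldsymbol\Delta_r=\mathbf Q_r^{(1)}-\mathbf Q_r^{(2)}$. By Lemma 1, Lemma 2, and (1), the left-hand side of (7) is at most

$$\|\mathbf F_1-\mathbf F_2\|_F=\Big\|\sum_{r\ne q}(\mathbf G_1\mathbf H_{rq})\boldsymbol\Delta_r(\mathbf G_2\mathbf H_{rq})^H\Big\|_F\le\sum_{r\ne q}\|\mathbf G_1\mathbf H_{rq}\|_2\,\|\mathbf G_2\mathbf H_{rq}\|_2\,\|\boldsymbol\Delta_r\|_F. \tag{10}$$

By (6) and (9), each product of spectral norms is at most $[\widetilde{\mathbf S}]_{qr}$. This proves (7). For (8), insert $\|\boldsymbol\Delta_r\|_F\le w_r\|\mathbf Q^{(1)}-\mathbf Q^{(2)}\|^{\mathbf w}$, divide by $w_q$, and maximize over $q$. ∎

## IV. EXISTENCE AND UNIQUENESS OF THE EQUILIBRIUM

We now obtain [1, Th. 9].

*Theorem 4:* The game $\mathscr G$ has a NE. It has only one if

$$\rho(\widetilde{\mathbf S})<1. \tag{C}$$

*Proof:* By (7), $\mathbf{WF}$ is a continuous self-map of the nonempty compact convex set $\mathscr Q$. It has a fixed point by Brouwer's theorem.

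Given two fixed points, let $e_q$ be the Frobenius distance between their $q$-th components. Then (7) gives $\mathbf e\le\widetilde{\mathbf S}\mathbf e$. Since $\widetilde{\mathbf S}$ is nonnegative, (C) yields

$$\mathbf 0\le\mathbf e\le\widetilde{\mathbf S}^k\mathbf e\longrightarrow\mathbf 0\qquad(k\to\infty). \tag{11}$$

Hence $\mathbf e=\mathbf 0$. ∎

Existence also holds when some direct channels vanish: take $\mathbf{WF}_q$ to be any constant strategy for those players.

To make (C) easy to check, define, as in [1, eq. (21)],

$$\kappa_q\triangleq\frac{\rho\big(\mathbf R_{n_q}+\sum_{r\ne q}P_r\mathbf H_{rq}\mathbf H_{rq}^H\big)}{\lambda_{\min}(\mathbf R_{n_q})}\ge1 .$$

*Corollary 5:* Let $\mathbf B$ have zero diagonal and, for $r\neq q$,

$$[\mathbf B]_{qr}\triangleq\begin{cases}[\mathbf S]_{qr},&\text{if }\mathbf H_{qq}\text{ has full row rank},\\[2pt] \dfrac{(1+\kappa_q)^2}{4\kappa_q}\,\|\mathbf H_{qq}^\sharp\|_2^2\,\|\mathbf H_{rq}\|_2^2,&\text{otherwise.}\end{cases}$$

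Then $\widetilde{\mathbf S}\le\mathbf B$. Hence (C) holds if $\rho(\mathbf B)<1$, and in particular if $\|\mathbf B\|_\infty^{\mathbf w}<1$ or $\|\mathbf B^T\|_\infty^{\mathbf w}<1$ for some positive $\mathbf w$.

*Proof:* See Appendix A. ∎

*Remark 2 - Comparison of the conditions:* Corollaries 8, 10, and 11 of [1] have $\kappa_q$ in place of $(1+\kappa_q)^2/(4\kappa_q)$. The latter factor is strictly smaller whenever $\kappa_q>1$, which holds as soon as some cross channel into receiver $q$ is nonzero. The ratio of the two factors tends to $4$ as $\kappa_q\to\infty$. Corollary 5 therefore implies conditions (C2)-(C6) of [1] are sufficient, with some room to spare.

## V. ASYNCHRONOUS ALGORITHMS

### A. Iterative waterfilling

Player $q$ updates at the times in an infinite set $\mathcal T_q\subseteq\{0,1,2,\dots\}$. At time $n$ it uses the strategy that player $r$ held at time $\tau_r^q(n)\in\{0,\dots,n\}$. We assume that $\tau_r^q(n)\to\infty$ as $n\to\infty$ in $\mathcal T_q$. These are the standard conditions of total asynchronism [11]; in particular, delays may be unbounded. Starting from any $\mathbf Q^{(0)}\in\mathscr Q$, the asynchronous IWFA is

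$$\mathbf Q_q^{(n+1)}=\begin{cases}\mathbf{WF}_q\Big(\big(\mathbf Q_r^{(\tau_r^q(n))}\big)_{r\ne q}\Big),&n\in\mathcal T_q,\\[2pt] \mathbf Q_q^{(n)},&n\notin\mathcal T_q.\end{cases} \tag{12}$$

The following is [1, Th. 12]. That a componentwise bound such as (7) implies asynchronous convergence is classical [12], [13]. We include the short argument.

*Theorem 6:* Under (C), the iterates (12) converge to the unique NE $\mathbf Q^\star$, for every initial point and every such schedule.

*Proof:* Let $e_q\triangleq\limsup_n\|\mathbf Q_q^{(n)}-\mathbf Q_q^\star\|_F$, which is finite because $\mathscr Q_q$ is bounded. Player $q$ updates infinitely often and does not move between updates. So (7) and $\tau_r^q(n)\to\infty$ give

$$e_q=\limsup_{n\in\mathcal T_q}\big\|\mathbf Q_q^{(n+1)}-\mathbf Q_q^\star\big\|_F\le\sum_{r\ne q}[\widetilde{\mathbf S}]_{qr}\limsup_{n\in\mathcal T_q}\big\|\mathbf Q_r^{(\tau_r^q(n))}-\mathbf Q_r^\star\big\|_F\le[\widetilde{\mathbf S}\mathbf e]_q .$$

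By (11), $\mathbf e=\mathbf 0$. ∎

*Remark 3 - Rank deficient channels:* The weaker condition [1, eq. (127)] is covered by the same proofs. Let $\boldsymbol\Pi_r=\mathbf H_{rr}^\sharp\mathbf H_{rr}$. Every best response satisfies $\mathbf Q_r=\boldsymbol\Pi_r\mathbf Q_r\boldsymbol\Pi_r$. Hence so do all equilibria and all sufficiently late iterates. For such profiles, $\mathbf H_{rq}$ may be replaced by $\mathbf H_{rq}\boldsymbol\Pi_r$ in (10). Uniqueness and convergence therefore remain valid when this replacement is made in (6) and the maximum is restricted to such profiles.

### B. The modified game

In [1, Sec. V-B], a second game $\widetilde{\mathscr G}$ is proposed, in which player $q$ waterfills over the floor $\widetilde{\mathbf F}=\mathbf H_{qq}^\sharp\mathbf R_{-q}\mathbf H_{qq}^{\sharp H}$. Its payoff is $\log\det(\mathbf I+\widetilde{\mathbf F}^\sharp\mathbf Q_q)$ and its best response is $\mathbf W(\widetilde{\mathbf F})$. The following is [1, Th. 13].

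*Theorem 7:* The game $\widetilde{\mathscr G}$ has a NE. If $\rho(\mathbf S)<1$, the NE is unique, and (12) with the modified best responses converges to it.

*Proof:* Lemma 1 applies to any floors, and (5) holds for $\widetilde{\mathbf F}$ with $\mathbf G_1=\mathbf G_2=\mathbf H_{qq}^\sharp$ by linearity. So (10) gives (7) with $\mathbf S$ in place of $\widetilde{\mathbf S}$. The proofs of Theorems 4 and 6 use nothing else. ∎

## VI. CONCLUSIONS

The contraction theorem of [1] rests on two facts. Waterfilling is a non-expansive function of the floor, and the change of the floor is the change of the interference multiplied on each side by a linear estimator. Both facts hold for channels of every shape and rank. The different conditions for fat and tall channels have a single cause: the estimator $\mathbf G$ equals $\mathbf H_{qq}^\sharp$ when the direct channel has full row rank, and otherwise it may depend on the interference.

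## APPENDIX A
## PROOF OF COROLLARY 5

The full row-rank case was noted after (6). For the other case we prove an inequality of Kantorovich type (compare [14]).

Fix $q$ and $\mathbf Q_{-q}$, and write $\mathbf H=\mathbf H_{qq}$, $\mathbf R=\mathbf R_{-q}$, $\mathbf G=\mathbf G(\mathbf R)$, $\kappa=\kappa_q$, and $m=\lambda_{\min}(\mathbf R_{n_q})$. Since $\mathbf Q_r\preceq P_r\mathbf I$, we have $m\mathbf I\preceq\mathbf R\preceq\kappa m\mathbf I$. With $c=(1+\kappa)m/2$, this gives

$$\|\mathbf I-\mathbf R/c\|_2\le\theta\triangleq\frac{\kappa-1}{\kappa+1}.$$

Let $\mathbf K=\mathbf I-\mathbf H\mathbf H^\sharp$ be the orthogonal projection onto $\mathcal R(\mathbf H)^\perp$. By (4), $\mathbf G\mathbf H\mathbf H^\sharp=\mathbf H^\sharp$ and $\mathbf G\mathbf R\mathbf K=\mathbf 0$. Hence

$$\mathbf G=\mathbf H^\sharp+\mathbf G(\mathbf I-\mathbf R/c)\mathbf K .$$

Because $\mathbf H^\sharp\mathbf K=\mathbf 0$, the cross terms in $\mathbf G\mathbf G^H$ vanish. Thus $\|\mathbf G\|_2^2\le\|\mathbf H^\sharp\|_2^2+\theta^2\|\mathbf G\|_2^2$, that is,

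$$\|\mathbf G\|_2^2\le\frac{(1+\kappa)^2}{4\kappa}\,\|\mathbf H^\sharp\|_2^2 .$$

With (6) and (9), this proves $\widetilde{\mathbf S}\le\mathbf B$. The remaining claims hold because the spectral radius is monotone on nonnegative matrices, is invariant under transposition, and is bounded by every induced norm. ∎

## APPENDIX B
## THE NULL SPACE IN THE DEFINITION OF THE CONSTANTS

The projection in [1, eq. (49)] is printed with null space $\mathcal N(\mathbf H_{qq}^H\mathbf R_{-q})$. The proof there uses $\mathcal N(\mathbf H_{qq}^H\mathbf R_{-q}^{-1})$, as we do in (6). The following example shows that the first expression must be read as a misprint.

Let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis of $\mathbb C^4$. Take two players with $P_1=P_2=1$, $\mathbf H_{22}=\mathbf R_{n_2}=\mathbf I_2$, $\mathbf H_{12}=\mathbf 0$, and

$$\mathbf H_{11}=[\mathbf e_1\ \ \mathbf e_2],\qquad \mathbf H_{21}=[\mathbf e_4\ \ \mathbf 0],\qquad \mathbf R_{n_1}=\begin{bmatrix}1&0&\tfrac12&0\\0&1&0&0\\ \tfrac12&0&1&\tfrac12\\0&0&\tfrac12&1\end{bmatrix}\succ\mathbf 0 .$$

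Then $\mathbf R_{-1}=\mathbf R_{n_1}+x\,\mathbf e_4\mathbf e_4^T$, where $x=[\mathbf Q_2]_{11}\in[0,1]$. For every $x$ we have $\mathbf H_{11}^H\mathbf R_{-1}\mathbf H_{21}=\mathbf 0$. The printed definition would therefore give the Lipschitz constant $0$.

However, a Schur complement computation gives

$$\mathbf F(\mathbf R_{-1})=\operatorname{Diag}(f,1),\qquad f=\frac{2+3x}{3+4x}.$$

Hence $\mathbf{WF}_1=\operatorname{Diag}(1-f/2,\ f/2)$, which is not constant. Since also $\mathbf S=\mathbf 0$ here, the example confirms the numerical finding of [1] that $\mathbf S$ cannot replace $\widetilde{\mathbf S}$ in Theorem 3 for tall channels.
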